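\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\diam}{\mathsf{diam}}

\title{Fully Scalable MPC Algorithms for Constant-Approximate\\ $k$-Center in Euclidean Spaces of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $k$-center problem for $n$ points in a high-dimensional Euclidean space $\R^d$ in the Massively Parallel Computation (MPC) model. We give an $O(1)$-round algorithm that, with high probability, computes an $O(1)$-approximation with at most $k$ centers. It uses $O(n^\delta)$ space per machine and $O(nd\log n+n^{1+\delta})$ total space, for any constant $\delta\in(0,1)$. The best previous ratio in this setting was $O(\log n/\log\log n)$ [ICALP'25]. The algorithm handles all values of $k$ at once and needs no bound on the spread: it orders the points so that, as in a greedy permutation, every prefix is an $O(1)$-approximate set of centers. The main tool is a local covering algorithm whose guarantees do not depend on the dimension. As consequences, we obtain $O(1)$-round algorithms for $O(1)$-approximate hierarchical clustering, for the same problems in $\ell_1$, and for $O(\log\log n)$-approximate $k$-center in general metric spaces.
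\end{abstract}

\section{Introduction}

In the \emph{Massively Parallel Computation} (MPC) model~\cite{KSV}, the input is spread over machines with small memory, and the cost of an algorithm is its number of communication rounds. The strongest standard goal is a constant-round algorithm that is \emph{fully scalable}, meaning that memory $n^\delta$ per machine suffices for every constant $\delta>0$. Oh and Shin~\cite{OS} reached this goal for hierarchical decompositions and well-separated pair decompositions in spaces of constant dimension. Their space bounds are exponential in the dimension. For pair decompositions this is unavoidable, since $n$ nearly equidistant points in $\R^{O(\log n)}$ require $\Omega(n^2)$ pairs.

One hierarchical summary has linear size in every dimension. The \emph{greedy permutation} repeatedly selects the point farthest from those already selected, and for every $k$ its first $k$ points are a $2$-approximation for $k$-center~\cite{Gon}. It underlies the net-tree construction of~\cite{HM}, and its sequential definition is the obstacle to parallelization identified in~\cite{OS}. In high dimension, no fully scalable constant-round algorithm was known to match its covering guarantee within a constant factor, even for a single value of $k$. Such algorithms are now known for facility location~\cite{CGJKV}, for $k$-median and $k$-means~\cite{CJJLW}, and for minimum spanning trees~\cite{OSmst}. For $k$-center, the best ratio has remained $O(\log n/\log\log n)$~\cite{CGGJ}; see also~\cite[Section~1.2]{CJJLW}.

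\paragraph{Our main results.}
We obtain a constant ratio, simultaneously for all $k$. Let $\opt_k$ be the smallest radius for which $k$ balls, with arbitrary centers, cover the input.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ be a constant, and let $P$ be a set of $n$ points in $\R^d$ with $d\le n^{O(1)}$. One can compute an ordering $p_1,\dots,p_n$ of $P$ such that
\[
\max_{x\in P}\ \min_{j\le k}\|x-p_j\|\ \le\ O(\delta^{-8})\cdot\opt_k\qquad\text{for every }k\in\{1,\dots,n\}.
\]
The algorithm takes $O(\delta^{-1}\log(2/\delta))$ rounds, and it uses $O(n^\delta)$ space per machine, $O(nd\log n+n^{1+\delta})$ total space, and polynomial local time. It succeeds with probability $1-O(1/n)$.
\end{theorem}

The spread of $P$, that is, the ratio of its largest and smallest distances, is arbitrary. The ordering has the covering property of a greedy permutation, but we do not claim that the points of a prefix are far from each other. The hidden constants are large, and we have not optimized them.

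\paragraph{Applications.}
We obtain fully scalable $O(1)$-round algorithms for the following problems.
\begin{itemize}
\item \textbf{$k$-center:} an $O(1)$-approximation in $\R^d$, together with an assignment of the points to at most $k$ centers.
\item \textbf{Hierarchical clustering:} a tree representing nested partitions of $P$ into $1,2,\dots,n$ clusters, in which the partition into $k$ clusters has radius $O(\opt_k)$.
\item \textbf{Manhattan and Hamming distances:} the same guarantees for points in $\ell_1^d$.
\item \textbf{General metrics:} an $O(\log\log n)$-approximation for $k$-center from a distance matrix.
\end{itemize}

\paragraph{Comparison with prior work.}
Constant-round $O(1)$-approximations have long been known when a machine can store more than $k$ points~\cite{EIM,MKCWM}. The difficult case is that of large $k$.
\begin{itemize}
\item \textbf{Low dimension:} Bateni et al.~\cite{BEFM} and Coy et al.~\cite{CCM} obtained ratios $O(\log\log\log n)$ and $O(\log^* n)$, respectively, using $O(\log\log n)$ rounds and $(1+o(1))k$ centers. Czumaj, Gao, Ghaffari and Jiang~\cite{CGGJ} obtained a $(2+\varepsilon)$-approximation in $O(1)$ rounds for $d=o(\log n/\log\log n)$. In that range, and for a single $k$, their result is better than ours.
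\item \textbf{High dimension:} The closest result is the $O(\varepsilon^{-1}\log n/\log\log n)$-approximation of~\cite{CGGJ}. It takes $O(\log_s n)$ rounds with local space $s$ and total space $n^{1+\varepsilon}\,\mathrm{poly}(d\log n)$. We make the ratio constant for $s=n^\delta$. Their algorithm also works for $s=\mathrm{poly}(d\log n)$, a regime that we do not address.
\item \textbf{All $k$ at once:} Subquadratic sequential algorithms are known for approximate greedy permutations in high dimension~\cite{EHS}. We know of no earlier fully scalable constant-round algorithm with the guarantee of Theorem~\ref{thm:main}.
\end{itemize}

\paragraph{Additional contribution: Dimension-free local covering.}
The high-dimensional algorithm of~\cite{CGGJ} bounds the number of centers by making them pairwise far apart. In other words, it computes a ruling set, and no fully scalable constant-round algorithm is known for ruling sets with constant parameters in high dimension. We bound the number of centers directly. Let $\pack(Z,r)$ be the largest size of a subset of $Z$ whose pairwise distances exceed $r$.

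\begin{theorem}\label{thm:local}
Let $r>0$, and let $Z$ be a set of at most $n$ points in a Euclidean space of any dimension. Each point has a unique ID and $O(\log\log n)$ private random numbers. A polynomial-time algorithm computes a map $\varphi:Z\to Z$ with the following properties.
\begin{enumerate}
\item $\E|\varphi(Z)|\le 10\cdot\pack(Z,r)$.
\item $\|v-\varphi(v)\|\le 4000r$ for every $v\in Z$.
\item For fixed $n$, IDs and random numbers, $\varphi(v)$ does not change if $Z$ is replaced by any subset containing all points of $Z$ within distance $13000r$ of $v$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

We write $B(x,r)$ for the closed ball with center $x$ and radius $r$. A set is \emph{$r$-separated} if its pairwise distances exceed $r$. An \emph{$r$-net} of $X$ is a maximal $r$-separated subset, so every point of $X$ is within distance $r$ of it. The \emph{greedy} $r$-net is obtained by scanning the points in order of ID. The notation $\tilde O$ hides polylogarithmic factors in $n$. We assume that $n$ is large in terms of $\delta$, and we set $\gamma=\delta/5$.

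\subsection{Packings and Center Maps}

A \emph{center map} of $X$ is a map $\varphi:X\to X$. Its \emph{size} is $|\varphi(X)|$, and its \emph{radius} is $\max_x\|x-\varphi(x)\|$. Let $D_k$ be the smallest $D$ such that $P$ can be covered by $k$ sets of diameter at most $D$. Then $\opt_k\le D_k\le2\opt_k$, and $D_k$ depends only on the distances within $P$. We use two elementary facts.
\begin{itemize}
\item[(P1)] Any set $X$ can be covered by $\pack(X,r)$ sets of diameter at most $2r$.
\item[(P2)] If $r\ge D_k$, then $\pack(P,r)\le k$.
\end{itemize}

\subsection{Massively Parallel Computation (MPC) Model}

Each machine holds $O(n^\delta)$ words and can send and receive that many words in a round. As in~\cite{OS}, a word can store a real number. We use arithmetic, comparisons, floor, logarithms and powers, and we sample uniform and Gaussian variables. We never pack several values into one word.

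The following standard \emph{primitives} take $O(1/\delta)$ rounds on $n^{O(1)}$ records of $O(n^{\delta/2})$ words each, with total space linear in their input and output~\cite{Goo,GSZ}.
\begin{enumerate}
\item \textsf{Sorting} and \textsf{prefix sums}, including finding the last marked record before each record.
\item \textsf{Aggregation}: computing the sum, minimum or maximum over the records with each key.
\item \textsf{Lookup}: given a table of key--value pairs, attaching to each query the value of its key.
\end{enumerate}
To process many instances together, we add the name of the instance to every key.

\subsection{Dimension Reduction and Consistent Hashing}

By the Johnson--Lindenstrauss lemma~\cite{JL,IM}, a suitably scaled Gaussian matrix $A$ with $O(\log n)$ rows satisfies $\|x-y\|\le\|Ax-Ay\|\le2\|x-y\|$ for all $x,y\in P$, with probability at least $1-1/n$. We can apply $A$ with one lookup and one aggregation in $O(nd\log n)$ space. At the cost of a factor of two in the ratio, we may therefore assume that $3\le d\le c_0\ln n$ for an absolute constant $c_0$.

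The next lemma is a form of the shifted-grid consistent hashing of~\cite{FJL,BCF}. We prove the version that we need.

\begin{lemma}\label{lem:hash}
There is a number $\Gamma=O(\delta^{-3/2})$, with $\Gamma\ge2$, such that the following holds for every $\rho>0$. From a shared random seed of $O(\log^2n)$ words, each point $x\in P$ can compute a list $L(x)$ of $\tilde O(n^\gamma)$ cells and a \emph{home cell} $h(x)$, in polynomial time and $\tilde O(n^\gamma)$ space. With probability at least $1-n^{-9}$, for all $x,y\in P$,
\begin{itemize}
\item[(a)] if $\|x-y\|\le\rho$, then $h(y)\in L(x)$, and
\item[(b)] if $L(x)\cap L(y)\ne\emptyset$, then $\|x-y\|\le\Gamma\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=(6c_0/\gamma)^{3/2}$, and consider a uniformly shifted cubic grid whose cells have diameter $D\rho$. Rescale so that the cells have side one, which makes $\rho=\sqrt d/D$. For $t>0$, the number of closed cells meeting $B(x,2\rho)$ is at most $\sum_c\exp(4t\rho^2-t\,\mathrm{dist}(x,c)^2)$. This sum factors over the coordinates, so its expectation is
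\[
e^{4td/D^2}\Big(\int_{\R}e^{-t\,\mathrm{dist}(z,[0,1])^2}dz\Big)^d=e^{4td/D^2}\big(1+\sqrt{\pi/t}\big)^d.
\]
For $t=D^{4/3}$, this is at most $\exp(6dD^{-2/3})\le n^\gamma$. Call the grid \emph{good} for $x$ if $B(x,2\rho)$ meets at most $2n^\gamma$ cells. This happens with probability at least $1/2$.

Take $\lceil10\log_2n\rceil$ independent grids. With probability at least $1-n^{-9}$, every point has a good grid. Let $h(x)$ be the cell containing $x$ in its first good grid. For every grid in which $B(x,\rho)$ meets at most $2n^\gamma$ cells, put these cells in $L(x)$. If $\|x-y\|\le\rho$, then $y\in B(x,\rho)\subseteq B(y,2\rho)$, which gives (a). Property (b) holds with $\Gamma=D+2$.

To list the cells meeting a ball, we fix their coordinates one at a time, and backtrack when the partial distance exceeds the radius. Every remaining partial choice extends to a cell meeting the ball, so the time per cell is polynomial in $d$. We stop when the count exceeds $2n^\gamma$.
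\end{proof}

We use the same seed, rescaled, for every $\rho$. The algorithm needs $O(n\log n)$ values of $\rho$, which are chosen independently of the seed. We therefore fix a seed for which (a) and (b) hold at all of them.

Let $G_\rho$ be the graph in which two points are adjacent if their lists intersect. Each point counts as its own neighbor. This graph contains all pairs at distance at most $\rho$, and its edges have length at most $\Gamma\rho$. In any induced subgraph of $G_\rho$, each point can learn the minimum or maximum value held by its neighbors with $O(1)$ primitives: we aggregate over each cell, and then over each list.

\section{Technical Overview}

\subsection{Overview of the Local Algorithm}

Think of $Z$ as a union of $\kappa$ unknown clusters of radius one. We want $O(\kappa)$ centers at constant distance, although the cluster sizes may differ enormously.

\paragraph{First ingredient: Elections.}
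In an \emph{election}, each point draws a random rank and chooses the nearby point of smallest rank, and only the chosen points survive. This reduces $N$ points to $O(\sqrt{N\kappa})$. Repeating it $\log\log n$ times leaves $O(\kappa)$ points, but the distances add up to $O(\log\log n)$. Elections are due to Gao, Guibas, Hershberger, Zhang and Zhu~\cite{GGHZZ}. In the plane, they keep the total distance constant by holding the elections at geometrically increasing scales. This works because a planar cluster can be covered by few balls at each smaller scale. In high dimension, even a slightly smaller radius can require one ball per point.

\paragraph{Second ingredient: Centroid contraction.}
Our main step moves the points so that each cluster \emph{can} be covered by few smaller balls. Suppose that at most $M$ clusters lie near any point. Each point computes a $0.9$-net of its neighborhood. If the net is small, then the cluster of the point is already covered by few balls of radius $0.9$. If the net is large, then on average many of its points share a cluster, and averaging them moves toward the center of that cluster. The centroid of the net is then within $0.9$ of a convex combination of the $M$ unknown centers. Up to a small error, there are only $M^{O(1)}$ such combinations.

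Moving to the centroid thus turns each cluster into $M^{O(1)}$ clusters of radius $0.95$. After $j$ repetitions, there are $M^{2^{O(j)}}$ clusters of radius $0.95^j$. This growth is doubly exponential, but each election takes a square root, so a constant number of elections per scale undoes it. All distances form geometric series, and $O(M^2\kappa)$ points remain.

\paragraph{Third ingredient: Growth pays for the loss.}
The factor $M^2$ need not be constant. However, a region in which every point has about $M$ clusters nearby can be covered by about $\kappa/M$ balls of a larger constant radius. A few more elections at that radius leave $\kappa/M^{\Omega(1)}$ points. These bounds are summable over doubly exponentially increasing values of $M$.

\subsection{Overview of the MPC Algorithm}

\paragraph{A single scale.}
Components of $G_r$ with small hop diameter can be recognized, and each receives one center. In the remaining components, increasing the scale by a constant factor reduces the packing number by a large constant factor. This absorbs the loss in Theorem~\ref{thm:local}. A few elections and one random sample then remove all points with large neighborhoods, and each remaining point simulates the local algorithm on one machine.

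\paragraph{All scales.}
A projection onto a line makes each point relevant at only $O(\log n)$ scales, in the spirit of the treatments of unbounded spread in~\cite{HM,EHS}. We solve all scales independently. To make the solutions nested, each point must follow a chain of $O(\log n)$ centers through consecutive scales. We route this chain through hash cells. At every scale, the chain of a point can visit only the cells in that point's list, so the point can fetch all possible steps in advance.

\section{Local Covering in Euclidean Space}\label{sec:local}

In this section, we prove Theorem~\ref{thm:local}. No bound on the dimension is used.

\subsection{Elections and Contractions}

\paragraph{Elections.}
Let $S$ be a set of vertices of a graph $H$. In an election, each vertex of $S$ draws a fresh uniform rank from $[0,1]$ and chooses the vertex of smallest rank among itself and its neighbors in $S$. Then $S$ is replaced by the set of chosen vertices. The following is a graph version of the square-root bound of~\cite{GGHZZ}.

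\begin{lemma}\label{lem:elect}
Suppose that the vertices of $H$ can be covered by at most $m$ cliques. If $S_t$ is obtained from a possibly random set $S_0$ by $t$ elections, then
\[
\E|S_t|\le4m\Big(\frac{\E|S_0|}{4m}\Big)^{1/2^t}.
\]
\end{lemma}
\begin{proof}
By induction and Jensen's inequality, it suffices to show that $\E|S_1|\le2\sqrt{m|S_0|}$ for a fixed $S_0$. This is clear if $|S_0|\le m$. Otherwise, let $p=\sqrt{m/|S_0|}$, and partition $S_0$ into at most $m$ cliques. The expected number of vertices of rank at most $p$ is $p|S_0|$. A vertex chooses a rank above $p$ only if its clique has no rank at most $p$. A clique of size $q$ therefore contains at most $q(1-p)^q\le1/p$ such vertices in expectation. Hence $\E|S_1|\le p|S_0|+m/p=2\sqrt{m|S_0|}$.
\end{proof}

\paragraph{Contractions.}
Suppose that each element $v$ of a finite set $X$ has a position $f(v)$. For $\rho>0$ and an integer $m\ge1$, a \emph{$(\rho,m)$-contraction} computes new positions as follows. Let $N_v$ be the greedy $0.9\rho$-net of $f(X)\cap B(f(v),2\rho)$, and set
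\[
f'(v)=\begin{cases}\text{the centroid of }N_v&\text{if }|N_v|\ge2m,\\ f(v)&\text{otherwise.}\end{cases}
\]
In both cases, $\|f'(v)-f(v)\|\le2\rho$. The case distinction is inspired by the irreducibility argument of~\cite{GGKM} in private learning. The last step of the next proof is Maurey's sampling argument~\cite{Pis}.

\begin{lemma}\label{lem:contract}
Let $Q\subseteq X$ satisfy $\diam(f(Q))\le2\rho$. Suppose that $m$ balls of radius $\rho$ cover all points of $f(X)$ within distance $2\rho$ of $f(Q)$. Then $f'(Q)$ can be covered by $2m+m^{3600}$ balls of radius $0.95\rho$.
\end{lemma}
\begin{proof}
Rescale so that $\rho=1$, and let $c_1,\dots,c_m$ be the centers of the given balls. If $|N_v|<2m$ for some $v\in Q$, then the balls of radius $0.9$ around $N_v$ cover $f(Q)$, because $f(Q)\subseteq B(f(v),2)$. Thus $2m$ balls suffice for all elements of $Q$ that fall under the second case.

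Now let $v\in Q$ have $N=|N_v|\ge2m$. Assign each point of $N_v$ to a ball $B(c_i,1)$ containing it. Let $A_i$ be the set assigned to $c_i$, with size $n_i$ and centroid $\mu_i$. We consider only indices with $n_i\ge1$. Since $A_i$ is $0.9$-separated, the variance identity gives
\[
n_i\|\mu_i-c_i\|^2=\sum_{x\in A_i}\|x-c_i\|^2-\frac1{n_i}\sum_{\{x,y\}\subseteq A_i}\|x-y\|^2\le n_i-0.405(n_i-1).
\]
Let $c=\sum_i(n_i/N)c_i$. Since $f'(v)=\sum_i(n_i/N)\mu_i$, convexity yields
\[
\|f'(v)-c\|^2\le\sum_i\frac{n_i}N\|\mu_i-c_i\|^2\le1-0.405\Big(1-\frac mN\Big)\le0.7975<0.9^2.
\]
Draw $3600$ centers independently, taking $c_i$ with probability $n_i/N$. Each draw has mean $c$ and lies in $B(f(v),3)$. The expected squared distance between their average and $c$ is therefore at most $9/3600=0.05^2$. So $f'(v)$ is within $0.95$ of the average of some sequence of $3600$ centers. There are $m^{3600}$ such sequences, and they do not depend on $v$.
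\end{proof}

\subsection{Local Algorithm for Computing a Center Map}

We rescale so that $r=1/2$, and write $\kappa=\pack(Z,1/2)$. Let $\rho_j=0.95^j$, so that $\sum_{j\ge0}\rho_j=20$.

\paragraph{Construction.}
For $v\in Z$, let $g(v)$ be the size of the greedy $(1/2)$-net of $Z\cap B(v,84)$. We partition $Z$ into the \emph{classes}
\[
Z_M=\{v\in Z:\sqrt M\le2g(v)<M\},\qquad M=2^{2^i},\quad i\ge1.
\]
Each class is then processed separately. Fix $M$, let $m_j=M^{8192^j}$, and let $J\ge0$ be the least integer with $m_J\ge n$. Note that $J=O(\log\log n)$.

\begin{enumerate}
\item Set $f_0(v)=v$ for $v\in Z_M$. For $j=0,\dots,J-1$, obtain $f_{j+1}$ from $f_j$ by a $(\rho_j,m_j^2)$-contraction of $Z_M$.
\item Set $S=Z_M$. For each \emph{level} $j=J-1,\dots,0$, apply $14$ elections to $S$ in the graph joining $u$ and $v$ when $\|f_j(u)-f_j(v)\|\le2\rho_j$.
\item Apply four more elections to $S$ in the graph joining $u$ and $v$ when $\|u-v\|\le338$.
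\end{enumerate}
Initially, each point \emph{represents} itself. In an election, each point of $S$ hands everything it represents to the point it chooses. We let $\varphi(v)$ be the final representative of $v$.

\paragraph{Size analysis.}
The $j$-th contraction moves each point by at most $2\rho_j$. Thus $\|f_j(v)-v\|\le40$ for all $j$ and $v$.

\begin{lemma}\label{lem:entropy}
For $0\le j\le J$, the set $f_j(Z_M)$ can be covered by $\kappa m_j$ balls of radius $\rho_j$.
\end{lemma}
\begin{proof}
Let $W$ be a $1$-net of $Z_M$, so $|W|\le\kappa$. Partition $Z_M$ into sets $Q_w\subseteq B(w,1)$ for $w\in W$. No two points of $W$ are within $1/2$ of a common point. Hence $|W\cap B(w,84)|\le g(w)<M$ for every $w\in W$.

We show by induction on $j$ that each $f_j(Q_w)$ can be covered by $m_j$ balls of radius $\rho_j$. This is clear for $j=0$. Assume that it holds for $j$, and fix $w$. If $v\in Q_w$ and $u\in Q_{w'}$ satisfy $\|f_j(u)-f_j(v)\|\le2\rho_j$, then
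\[
\|w-w'\|\le1+40+2+40+1=84.
\]
So the points of $f_j(Z_M)$ within $2\rho_j$ of $f_j(Q_w)$ can be covered by $Mm_j\le m_j^2$ balls of radius $\rho_j$. Split $Q_w$ into $m_j$ parts whose images under $f_j$ have diameter at most $2\rho_j$, and apply Lemma~\ref{lem:contract} to each part. This covers $f_{j+1}(Q_w)$ by $m_j(2m_j^2+m_j^{7200})\le m_{j+1}$ balls of radius $\rho_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:size}
We have $\E|\varphi(Z)|\le10\kappa$.
\end{lemma}
\begin{proof}
Fix a nonempty class $Z_M$. Let $S_J=Z_M$, and let $S_j$ be the set $S$ after level $j$ of Step~2. We claim that $\E|S_j|\le4\kappa m_j^2$. This holds for $j=J$ since $m_J\ge n$. By Lemma~\ref{lem:entropy}, the graph used at level $j$ is covered by $\kappa m_j$ cliques. Since $m_{j+1}^2=m_j^{2^{14}}$, Lemma~\ref{lem:elect} gives
\[
\E|S_j|\le4\kappa m_j\big(m_{j+1}^2/m_j\big)^{1/2^{14}}\le4\kappa m_j^2.
\]
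In particular, $\E|S_0|\le4\kappa M^2$.

Next, let $U$ be a $169$-net of $Z_M$. For each $u\in U$, the set $Z\cap B(u,84)$ has a $(1/2)$-separated subset of size $g(u)\ge\sqrt M/2$. These subsets are at distance more than one from each other, so $|U|\le2\kappa/\sqrt M$. The graph of Step~3 is covered by $|U|$ cliques. By Lemma~\ref{lem:elect},
\[
\E|\varphi(Z_M)|\le8\kappa M^{-1/2}\big(M^{5/2}\big)^{1/16}\le8\kappa M^{-1/3}.
\]
The lemma follows because $\sum_{i\ge1}2^{-2^i/3}<1.25$.
\end{proof}

\paragraph{Radius and locality analysis.}
The algorithm has $O(\log\log n)$ steps, and each can involve points whose original distance is a constant. To obtain constant bounds, we measure each step in the \emph{current} positions.

\begin{lemma}\label{lem:radius}
For every $v\in Z$, we have $\|v-\varphi(v)\|\le2000$.
\end{lemma}
\begin{proof}
Let $x_J=v$, and let $x_j$ represent $v$ after level $j$ of Step~2. Then
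\[
\|f_j(x_j)-f_{j+1}(x_{j+1})\|\le\|f_j(x_j)-f_j(x_{j+1})\|+2\rho_j\le30\rho_j.
\]
Summing over $j$ gives $\|x_0-f_J(v)\|\le600$, and so $\|x_0-v\|\le640$. Step~3 adds at most $4\cdot338=1352$.
\end{proof}

\begin{lemma}\label{lem:locality}
The value $\varphi(v)$ does not change if $Z$ is replaced by a subset containing $Z\cap B(v,6500)$.
\end{lemma}
\begin{proof}
We compare the two executions. They assign the same classes to the points of $B(v,6500-84)$. From then on, we consider only the class of $v$, for which both executions perform the same sequence of operations.

View each point $u$ as a particle with a position and a record. The record contains its ID, its random ranks, its earlier positions, and the set it represents. In Step~1, the particle moves through $f_0(u),\dots,f_J(u)$. If it has survived until level $j$ of Step~2, it returns from $f_{j+1}(u)$ to $f_j(u)$ at the start of that level. It disappears when it is not chosen in an election.

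Say that the executions \emph{agree} on a ball if the particles currently in it are the same, with the same positions and records. An operation has \emph{range} $a$ if agreement on $B(v,t)$ before it implies agreement on $B(v,t-a)$ after it.
\begin{itemize}
\item The $j$-th contraction has range $4\rho_j$. In either execution, a particle ending in $B(v,t-4\rho_j)$ started in $B(v,t-2\rho_j)$, and its move is determined by the particles in $B(v,t)$.
\item The return at level $j$ has range $2\rho_j$. Each move has at most this length and is determined by the record of the particle.
\item An election with distance threshold $\tau$ has range $2\tau$. The survival and the new record of a particle depend only on the records and choices of the particles within $\tau$ of it, and those choices depend only on the particles within $2\tau$ of it.
\end{itemize}
Including the classification, the total loss in radius is at most
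\[
84+20\cdot(4+2+14\cdot4)+4\cdot2\cdot338=4028.
\]
So the executions finally agree on $B(v,2000)$. By Lemma~\ref{lem:radius}, this ball contains the particle that represents $v$.
\end{proof}

All steps take polynomial time, and each point uses at most $14J+4$ ranks. After undoing the scaling, Lemmas~\ref{lem:size}, \ref{lem:radius} and~\ref{lem:locality} give Theorem~\ref{thm:local}.

\section{$k$-Center in the MPC Model}

In this section, we prove Theorem~\ref{thm:main}. Recall that we may assume $d=O(\log n)$.

\subsection{MPC Algorithm for a Single Scale}\label{sec:single}

Given $X\subseteq P$ and $r>0$, we compute a center map of $X$ with radius $O(r)$ and size at most $\pack(X,r)$. The algorithm does not need to know this packing number.

\paragraph{Handling short components.}
Call a component of $G_r[X]$ \emph{short} if all its vertices are within $112$ hops of its vertex of smallest ID. We map every point of a short component to that vertex. Let $q$ be the number of short components, and let $X'$ be the union of the other components. Set $r'=113\Gamma r$ and $\kappa=\pack(X',r')$.

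\begin{lemma}\label{lem:slack}
The short components can be found with $O(1)$ primitives, and $q+28\kappa\le\pack(X,r)$.
\end{lemma}
\begin{proof}
Label each vertex with the smallest ID within $112$ hops. Call a label \emph{closed} if no vertex carrying it has a neighbor with a different label. Both computations take $O(1)$ primitives. The vertices carrying a closed label form a union of components, and each of these contains the vertex whose ID is the label. They therefore form a single component, which is short. Conversely, the vertices of a short component share a closed label.

Distinct components are more than $r$ apart, so $q+\pack(X',r)\le\pack(X,r)$. It remains to show that $\pack(X',r)\ge28\kappa$. The component of any $v\in X'$ has two vertices more than $112$ hops apart. Hence there is a shortest path $v=v_0,v_1,\dots,v_{56}$. Its $29$ even-indexed vertices are pairwise nonadjacent, so they form an $r$-separated subset of $X'\cap B(v,56\Gamma r)$. Take such a subset for each point of a largest $r'$-separated subset of $X'$. These $\kappa$ subsets are more than $r'-112\Gamma r\ge r$ apart, which proves the claim.
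\end{proof}

\paragraph{Handling the remaining points.}
Suppose that $X'\ne\emptyset$, and let $\rho=13000r'$. One \emph{trial} consists of three steps.
\begin{enumerate}
\item Apply $t=\lceil\log_2(1/\gamma)\rceil$ elections to $X'$ in the graph $G_{2r'}[X']$. Let $Y$ be the surviving set, and map each point of $X'$ to its representative in $Y$.
\item Form a sample $R$ by taking each point of $Y$ independently with probability $n^{-\gamma}$. Map every point of $Y$ that has a $G_\rho$-neighbor in $R$ to such a neighbor. Let $Z$ be the rest of $Y$.
\item Each point of $Z$ draws its random ranks. Each $v\in Z$ then collects its $G_\rho$-neighbors in $Z$, with their IDs and ranks. It runs the algorithm of Theorem~\ref{thm:local} on this set, with parameters $r'$ and $n$, and is mapped to the resulting point $\varphi(v)$.
\end{enumerate}
Composing these maps gives a center map of $X'$. We run $\lceil10\log_2n\rceil$ independent trials in parallel and keep the map of smallest size.

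\begin{lemma}\label{lem:single}
There is a number $\alpha=O(\Gamma^2\log(2/\delta))$, with $\alpha\ge1$, such that the following holds with probability $1-O(n^{-8})$. The algorithm returns a center map of $X$ with radius at most $\alpha r$ and size at most $\pack(X,r)$. It uses $O(\log(2/\delta))$ primitives and $\tilde O(n^{2\gamma})$ words per point of $X$.
\end{lemma}
\begin{proof}
A point in a short component is mapped within distance $112\Gamma r$. Any other point is mapped within distance $2t\Gamma r'+\max\{\Gamma\rho,4000r'\}$. This gives the radius bound.

Consider one trial. By (P1), the graph of Step~1 is covered by $\kappa$ cliques. Lemma~\ref{lem:elect} gives $\E|Y|\le4\kappa n^\gamma$, and hence $\E|R|\le4\kappa$. In Step~3, the set collected by $v$ is a subset of $Z$ containing $Z\cap B(v,\rho)$. By Theorem~\ref{thm:local}, all points therefore obtain their values under one common execution on $Z$. That execution uses at most $10\,\pack(Z,r')\le10\kappa$ centers in expectation. So the trial has expected size at most $14\kappa$, and it has size at most $28\kappa$ with probability at least $1/2$. Some trial meets this bound with probability at least $1-n^{-10}$, and then Lemma~\ref{lem:slack} gives the size bound.

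Each election takes $O(1)$ primitives, and so does Step~2. A point with more than $10n^\gamma\ln n$ neighbors in $G_\rho[Y]$ belongs to $Z$ with probability at most $n^{-10}$. Thus, with probability $1-O(n^{-8})$, no such point belongs to $Z$ in any trial. The points of $Z$ listing a given cell are pairwise adjacent, so there are only $\tilde O(n^\gamma)$ of them. We gather them into one record by sorting. Each $v\in Z$ then looks up the records of the $\tilde O(n^\gamma)$ cells in its list. It receives $\tilde O(n^{2\gamma})=O(n^{\delta/2})$ words and completes Step~3 on one machine.
\end{proof}

\subsection{MPC Algorithm for Computing the Ordering}\label{sec:order}

Let $\theta=2\alpha+1$ and $\beta=\theta\Gamma$. For each integer $i$, the scale of \emph{level} $i$ is $r_i=\beta^i$.

\paragraph{Finding the relevant levels.}
Let $\pi(x)=\langle u,x\rangle$ for a uniformly random unit vector $u$. A coordinate of $u$ has density $O(\sqrt d)$. By a union bound, with probability $1-O(1/n)$,
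\[
n^{-6}\|x-y\|\le|\pi(x)-\pi(y)|\le\|x-y\|\qquad\text{for all }x,y\in P.
\]
Sort $P$ by $\pi$. The \emph{age} $a(x)$ is the gap between $\pi(x)$ and the preceding value, and the first point has infinite age. A point is \emph{older} than another if its age is larger, with ties broken by ID. Let $\lambda_t(x)$ be the last point, at or before $x$ in the sorted order, whose age exceeds $t$. Then:
\begin{itemize}
\item[(A1)] $\|x-\lambda_t(x)\|\le n^7t$, since fewer than $n$ gaps, each at most $t$, lie between the two points.
\item[(A2)] If $\lambda_t(x)\ne\lambda_t(y)$, then $\|x-y\|>t$, since a gap larger than $t$ lies between $x$ and $y$.
\end{itemize}

Let $P_i=\{x\in P:a(x)>r_i/n^7\}$. A point of $P_i$ is \emph{dormant} at level $i$ if its age exceeds $\theta r_i$, and \emph{active} otherwise. As $i$ increases, a point of finite age is first dormant, then active for $O(\log n)$ levels, and then leaves $P_i$.

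Let $X_i\subseteq P_i$ consist of the active points $x$ together with their dormant points $\lambda_{\theta r_i}(x)$. Then $\sum_i|X_i|=O(n\log n)$. By (A2), dormant points are more than $\theta r_i$ apart. Also by (A2),
\begin{equation}\label{eq:far}
\text{each point of $P_i\setminus X_i$ is more than $\theta r_i$ away from every other point of $P_i$.}
\end{equation}

\begin{lemma}\label{lem:lambda}
Any $\tilde O(n)$ queries $\lambda_t(x)$, with possibly different values of $t$, can be answered with $O(1)$ primitives and $O(1/\delta)$ further rounds, in $\tilde O(n)$ total space.
\end{lemma}
\begin{proof}
Consider the dyadic intervals of positions in the sorted order. For each interval $I$ and each point $y$ in it, create a record $(I,a(y),y)$. For each query, split the prefix ending at $x$ into $O(\log n)$ dyadic intervals $I$, and create a record $(I,t)$ for each of them. Sort all records by $I$ and then by decreasing second entry, with queries first among ties. A prefix maximum within each interval, computed in $O(1/\delta)$ rounds in the same way as a prefix sum, tells each query record the last position in $I$ whose age exceeds $t$. The answer is the maximum of these positions over the records of the query.
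\end{proof}

In particular, we can construct all nonempty sets $X_i$ in $O(1/\delta)$ rounds.

\paragraph{Linking the levels.}
We apply Lemma~\ref{lem:single} to all pairs $(X_i,r_i)$ in parallel. For $x\in X_i$, let $\varphi_i(x)$ be the oldest point of $X_i$ that received the same center as $x$. Then $\varphi_i$ has size at most $\pack(X_i,r_i)$ and radius at most $2\alpha r_i$.

Let $L_i$ and $h_i$ be given by Lemma~\ref{lem:hash} for $\rho=r_i/\Gamma$. For each cell $c$ listed by a point of $X_i$, let $o_i(c)$ be the oldest such point, and let $\psi_i(c)=\varphi_i(o_i(c))$. We define $\nu_i:P_i\to P$ by setting $\nu_i(x)=x$ if $x$ is dormant, and
\begin{equation}\label{eq:chain}
\nu_i(x)=\psi_i\big(h_i(\nu_{i-1}(x))\big)
\end{equation}
if $x$ is active. All points are dormant at sufficiently low levels, which starts the recursion. The nonempty preimages of points under $\nu_i$ are the \emph{pieces} of level $i$.

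\begin{lemma}\label{lem:chain}
The maps $\nu_i$ are well defined, and the following hold for every level $i$.
\begin{itemize}
\item[(i)] $\|x-\nu_i(x)\|\le\theta r_i$ for all $x\in P_i$.
\item[(ii)] Equation~\eqref{eq:chain} holds for all $x\in X_i$.
\item[(iii)] If $x,y\in P_i$ and $\nu_{i-1}(x)=\nu_{i-1}(y)$, then $\nu_i(x)=\nu_i(y)$.
\item[(iv)] Level $i$ has at most $\pack(P,r_i)$ pieces.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (i), and that $\nu_i$ is well defined, by induction. Let $x$ be active. We have $\|x-\nu_{i-1}(x)\|\le\theta r_{i-1}=r_i/\Gamma$. By Lemma~\ref{lem:hash}(a), the cell $c=h_i(\nu_{i-1}(x))$ belongs to $L_i(x)$, so $\psi_i(c)$ is defined. Lemma~\ref{lem:hash}(b) gives $\|x-o_i(c)\|\le r_i$. Hence $\|x-\nu_i(x)\|\le(1+2\alpha)r_i=\theta r_i$.

For (ii), let $z\in X_i$ be dormant. It is also dormant at level $i-1$, so $\nu_{i-1}(z)=z$. Every older point is dormant, and is thus more than $\theta r_i$ away. It follows that $o_i(h_i(z))=z$ and $\varphi_i(z)=z$, as required.

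For (iii), assume that $x\ne y$. By (i), $\|x-y\|\le2\theta r_{i-1}\le\theta r_i$. So both points belong to $X_i$ by~\eqref{eq:far}, and (ii) applies.

Finally, (ii) shows that the number of pieces is at most $\pack(X_i,r_i)+|P_i\setminus X_i|$. By~\eqref{eq:far}, this is at most $\pack(P,r_i)$.
\end{proof}

\paragraph{Constructing the ordering.}
Let $T_i$ consist of the oldest point of each piece of level $i$. For $x\in P$, let $\sigma_i(x)\in T_i$ be the oldest point of the piece containing $\lambda_{r_i/n^7}(x)$. By (A1) and Lemma~\ref{lem:chain},
\begin{equation}\label{eq:T}
|T_i|\le\pack(P,r_i)\qquad\text{and}\qquad\|x-\sigma_i(x)\|\le(2\theta+1)r_i.
\end{equation}
Every dormant point belongs to $T_i$, because all older points are dormant and are fixed by $\nu_i$. Let $e(x)=\max\{i:x\in T_i\}$, which is infinite only for the oldest point. We output the points $p_1,\dots,p_n$ in nonincreasing order of $e$.

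\begin{lemma}\label{lem:prefix}
Every $T_i$ is a prefix of the output. For $k<n$, let $i(k)=e(p_{k+1})+1$. Then $|T_{i(k)}|\le k$ and $r_{i(k)}\le\beta D_k$.
\end{lemma}
\begin{proof}
Let $x\in P_i\setminus T_{i-1}$. Some older point $y$ satisfies $\nu_{i-1}(y)=\nu_{i-1}(x)$, and $y\in P_i$ because it is older. Lemma~\ref{lem:chain}(iii) gives $x\notin T_i$. Thus $T_i\subseteq T_{i-1}$, and $T_i=\{x:e(x)\ge i\}$ is a prefix.

Consequently, $i(k)$ is the lowest level with $|T_i|\le k$. Since $k<n$, we have $D_k>0$, so there is a level $i$ with $r_{i-1}<D_k\le r_i$. By (P2) and~\eqref{eq:T}, it satisfies $|T_i|\le k$. Hence $r_{i(k)}\le r_i\le\beta D_k$.
\end{proof}

By Lemma~\ref{lem:prefix} and~\eqref{eq:T}, the first $k$ points cover $P$ with radius $(2\theta+1)\beta D_k$. The approximation ratio is therefore
\[
O(\alpha^2\Gamma)=O(\Gamma^5\log^2(2/\delta))=O(\delta^{-8}).
\]

\paragraph{Round and space complexity.}
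The calls to Lemma~\ref{lem:single} use $O(\log(2/\delta))$ primitives and $\tilde O(n^{1+2\gamma})=O(n^{1+\delta})$ total space. The tables $\psi_i$ take $O(1)$ further primitives.

Each point $x$ then looks up the coordinates of $\psi_i(c)$ for every level $i$ at which it is active and every $c\in L_i(x)$. These are $\tilde O(n^\gamma)$ words. By the proof of Lemma~\ref{lem:chain}(i), they include every table entry needed in~\eqref{eq:chain}. The functions $h_i$ can be evaluated from the shared seed. So one machine computes $\nu_i(x)$ for all active levels of $x$, without further communication.

A piece containing an active point lies inside $X_i$, so one aggregation finds the oldest points of all such pieces. Every other piece is a single dormant point. This determines the values $e(x)$, and we finish by sorting. In total, we use $O(\delta^{-1}\log(2/\delta))$ rounds.

\paragraph{Success probability.}
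The dimension reduction and the projection each fail with probability $O(1/n)$. Lemmas~\ref{lem:hash} and~\ref{lem:single} are used $O(n\log n)$ times, and each use fails with probability $O(n^{-8})$. A union bound completes the proof of Theorem~\ref{thm:main}.

\section{Applications}

\subsection{$k$-Center and Hierarchical Clustering}

Given $k<n$, we assign each point $x$ to $\sigma_{i(k)}(x)$. This takes one application of Lemma~\ref{lem:lambda} and one lookup. Lemma~\ref{lem:prefix} and~\eqref{eq:T} give the following result.

\begin{theorem}\label{thm:assign}
Within the bounds of Theorem~\ref{thm:main}, given $k$, one can compute a center map of $P$ with size at most $k$ and radius $O(\delta^{-8})\cdot\opt_k$.
\end{theorem}

To obtain nested clusters, we follow Dasgupta and Long~\cite{DL}. We give each point $x\ne p_1$ the parent $\sigma_{e(x)+1}(x)$. The value of $e$ strictly increases from a point to its parent, so this defines a tree rooted at $p_1$.

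\begin{theorem}\label{thm:tree}
Within the bounds of Theorem~\ref{thm:main}, one can compute a rooted tree on $P$ with the following property for every $k$. Deleting the parent edges of $p_2,\dots,p_k$ leaves $k$ subtrees, and every point is within $O(\delta^{-8})\cdot\opt_k$ of the root of its subtree.
\end{theorem}
\begin{proof}
The parents are computed by Lemma~\ref{lem:lambda} and a lookup. The case $k=n$ is trivial, so let $k<n$. On the path from a point to the root of its subtree, the nonroot vertices have distinct values of $e$, all at most $i(k)-1$. By~\eqref{eq:T} and Lemma~\ref{lem:prefix}, the path has length at most $(2\theta+1)\sum_{i\le i(k)}r_i\le2(2\theta+1)\beta D_k$.
\end{proof}

\subsection{Other Metric Spaces}

\paragraph{Manhattan and Hamming distances.}
We use the classical fact that the square root of the $\ell_1$ metric is Euclidean.

\begin{theorem}
Theorems~\ref{thm:main}, \ref{thm:assign} and~\ref{thm:tree} hold for points in $\ell_1^d$, with ratio $O(\delta^{-16})$.
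\end{theorem}
\begin{proof}
For each coordinate, sort the input values, and give each gap of length $g$ an independent centered Gaussian variable of variance $g$. Let $F(x)$ be the sum, over all coordinates, of the variables of the gaps preceding $x$. Then $F(x)-F(y)$ is a centered Gaussian of variance $\|x-y\|_1$. Take $O(\log n)$ independent copies of $F$ and scale them. By the $\chi^2$ tail bound used in the Johnson--Lindenstrauss lemma, with probability at least $1-1/n$, every resulting Euclidean distance lies between $\sqrt{\|x-y\|_1}$ and $2\sqrt{\|x-y\|_1}$. The embedding takes $O(1)$ primitives and $O(nd\log n)$ space. A radius of $C\cdot D_k$ in the image gives a radius of at most $4C^2\cdot D_k$ in the original metric.
\end{proof}

\paragraph{General metrics.}
Given a distance matrix, the algorithm of Section~\ref{sec:single} does not need hashing. Euclidean geometry then enters only through the contractions, and omitting them costs a factor of $O(\log\log n)$.

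\begin{theorem}
Given $k$ and the distance matrix of an $n$-point metric space, one can compute an $O(\log\log n)$-approximation for $k$-center in $O(1)$ rounds with probability $1-O(1/n)$. The algorithm uses $O(n^\delta)$ space per machine and $O(n^{2+\delta})$ total space, for any constant $\delta\in(0,1)$.
\end{theorem}
\begin{proof}
In Section~\ref{sec:single}, let $G_\rho$ join exactly the pairs at distance at most $\rho$, and set $\Gamma=1$. Minima over neighborhoods are computed from the matrix. Replace the local algorithm by $t'=\lceil\log_2\log_2n\rceil$ elections with distance threshold $2r'$. By Lemma~\ref{lem:elect}, they leave at most $8\kappa$ points in expectation. Their radius is at most $2t'r'$, and their total range, in the sense of Lemma~\ref{lem:locality}, is $4t'r'$. So $\rho=6t'r'$ suffices for the simulation, in which each point of $Z$ looks up the $\tilde O(n^{2\gamma})$ distances among its neighbors. The proof of Lemma~\ref{lem:single} now gives a center map with size at most $\pack(P,r)$ and radius $O(r\log\log n)$, in $O(1)$ rounds and $\tilde O(n^2)$ space.

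It remains to choose $r$. Assume that $k<n$, and let $0=d_0<d_1<\dots<d_m$ be the distinct distances. One of them equals $D_k$. We maintain indices $a<b$ such that $d_a<D_k$ and we have a solution with at most $k$ centers and radius $O(d_b\log\log n)$. Initially, $a=0$ and $b=m$. In each phase, we run the algorithm in parallel on $\lceil n^\gamma\rceil$ evenly spaced indices between $a$ and $b$, or on all of them if there are fewer. By (P2), an output of size larger than $k$ at scale $d_j$ implies $d_j<D_k$. So two consecutive indices among $a$, $b$ and the tested ones maintain the invariant. After $O(1/\gamma)$ phases, we have $b=a+1$, and hence $d_b\le D_k$.
\end{proof}

\end{document}
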